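\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mb}{\mathbf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Exact and Robust Recovery via $F$-minimization:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse signals are often reconstructed by minimizing a non-convex separable cost, a method known as $F$-minimization. Liu, Jin and Gu proved that the null spaces giving robust recovery form the interior, in the Grassmann manifold, of the set $\Omega_J$ of null spaces giving exact recovery. They also proved that the boundary of $\Omega_J$ is null and meagre when $F$ is non-decreasing. We give short, self-contained proofs of both statements under the original hypotheses. The first follows from a formula for the distance to the complement of $\Omega_J$, which also sharpens the robustness constants. For the second, we show that rescaling the coordinates produces uncountably many disjoint copies of each generic piece of the boundary. This replaces an argument based on porosity and the Lebesgue density theorem.
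\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, non-convex minimization, null space, robustness, Grassmann manifold
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{I}{n} compressed sensing, a sparse vector in $\R^n$ has to be found from $m<n$ linear measurements. Many decoders for this task have the form
\begin{equation}\label{min}
\min_{\mb x\in\R^n} J(\mb x)\quad\text{s.t. }\mb A\mb x=\mb y,
\qquad\text{where } J(\mb x):=\sum_{i=1}^nF(|x_i|).
\end{equation}
This family, called $F$-minimization, contains the $\ell_0$ and $\ell_p$ $(0<p\le1)$ decoders and the usual concave penalties.

One may ask that the decoder return every sparse signal from noiseless data, which is the \emph{exact recovery condition} (ERC). One may also ask that its error be at most proportional to the noise level, which is the \emph{robust recovery condition} (RRC). ERC is characterized by the null space property \cite{GN}, and for $\ell_p$ costs the two conditions coincide \cite{ACP}. For general $F$ they do not, and their relationship was determined by Liu, Jin and Gu \cite{LJG}. Let $\Omega_J$ and $\Omega_J^r$ be the sets of null spaces satisfying ERC and RRC. The main theorem of \cite{LJG} is the identity $\Omega_J^r=\interior(\Omega_J)$. It comes with a quantitative form and with a harder complement: for non-decreasing $F$, the boundary of $\Omega_J$ is negligible in measure and in category.

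We prove all three statements \cite[Theorems 2--4]{LJG} without using any result of that paper. There are two simplifications.
\begin{enumerate}
\item The interior and the robustness constant. In \cite{LJG}, RRC and the topology are each compared, in both directions, with a perturbed null space property. We drop this intermediate condition. The best robustness constant and the distance to the complement of $\Omega_J$ are both given by infima over one set of vectors, and a single singular value inequality compares them.
\item The boundary. In \cite{LJG} the boundary is shown to be porous, by a construction adapted to a limit of bad directions. We use instead a one-line estimate: between nearby generic subspaces, any vector can be moved with a small \emph{relative} change in every coordinate. A diagonal rescaling then carries each piece of the boundary off itself, which forces its measure to be zero.
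\end{enumerate}
The first item adapts known tools from conic optimization. We have not found the second argument in the literature.

Section~\ref{setup} fixes the definitions. Section~\ref{rel} states the theorems and derives their corollaries. Section~\ref{comp} compares the proofs with earlier ones and identifies what is borrowed, and Section~\ref{concl} concludes. The two theorems are proved in Appendices~\ref{appA} and~\ref{appB}, which are independent of each other.

\section{Problem Setup and Definitions}\label{setup}
Fix integers $1\le m<n$ and $1\le k\le n$, and put $l:=n-m$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. For $T\subseteq\{1,\dots,n\}$, the vector $\mb u_T\in\R^n$ agrees with $\mb u$ on $T$ and vanishes elsewhere. The matrix $\mb A$ is real, $m\times n$ and of rank $m$. Its null space is $\N(\mb A)$, and $\sigma_{\min},\sigma_{\max}$ are the least and greatest of its $m$ positive singular values.

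\subsection{Recovery Model}
Throughout, $F:[0,\infty)\to[0,\infty)$ is a \emph{sparseness measure}: it vanishes exactly at $0$, and $F(|a+b|)\le F(|a|)+F(|b|)$ for all real $a,b$. Continuity is not assumed. A vector is \emph{$k$-sparse} if it has at most $k$ nonzero entries. The recovery conditions are those of \cite{LJG}.

\begin{definition}[ERC]
$\mb A$ satisfies ERC if each $k$-sparse $\bar{\mb x}$ is the only solution of \eqref{min} with $\mb y=\mb A\bar{\mb x}$.
\end{definition}

\begin{definition}[RRC]
$\mb A$ satisfies RRC with constant $C>0$ if $\|\bar{\mb x}-\hat{\mb x}\|<C\epsilon$ whenever $\bar{\mb x}$ is $k$-sparse, $J(\hat{\mb x})\le J(\bar{\mb x})$, $\epsilon>0$, and some noise vector $\mb v$ satisfies
\begin{equation}\label{noise}
\|\mb v\|\le\epsilon,\qquad \|\mb A\hat{\mb x}-(\mb A\bar{\mb x}+\mb v)\|<\epsilon.
\end{equation}
It satisfies RRC if this holds for some $C$.
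\end{definition}

\subsection{The Grassmann Manifold}\label{grass}
The $l$-dimensional subspaces of $\R^n$ form the manifold $G_l(\R^n)$. Its topology is given by the metric $\dist(\nu,\nu'):=\|\mb P_\nu-\mb P_{\nu'}\|$, where $\mb P_\nu$ is the orthogonal projection onto $\nu$.

For an index set $I$ of size $l$, let $U_I$ be the open set of subspaces that project bijectively onto the coordinates in $I$. Each $\nu\in U_I$ is the graph of an $m\times l$ matrix $\phi_I(\nu)$:
\begin{equation}\label{chart}
\mb z\in\nu\iff z_i=\sum_{j\in I}\phi_I(\nu)_{ij}\,z_j\quad\text{for all }i\notin I.
\end{equation}
The maps $\phi_I$ are the standard charts. A set is \emph{null} if it has Lebesgue measure zero in each chart, or equivalently, measure zero for the Haar probability measure $\mu$. Null sets have empty interior. An invertible $n\times n$ matrix acts on $G_l(\R^n)$ as a diffeomorphism, so it preserves open sets, Borel sets and null sets.

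We call the members of the open set
\[
S:=\bigcap_{|I|=l}U_I
\]
\emph{generic}. The complement of $S$ is null. Indeed, in each chart it consists of the matrices with a vanishing minor, and every minor is a nonzero polynomial in the entries.

\subsection{Null Space Property}
The vectors that violate the null space property form the sets
\[
\D_T:=\{\mb u\ne\mb 0: J(\mb u_T)\ge J(\mb u_{T^c})\},\qquad
\D:=\bigcup_{|T|\le k}\D_T.
\]
Note that $\D$ contains the coordinate vectors. Put
\[
\Omega_J:=\{\nu\in G_l(\R^n):\nu\cap\D=\emptyset\}.
\]
Then ERC is equivalent to $\N(\mb A)\in\Omega_J$ \cite{GN}; we reprove this in Lemma~\ref{lem1}. Let $\Omega_J^r$ be the set of null spaces of the matrices satisfying RRC. Finally, let
\[
\delta(\nu):=\inf_{\nu'\notin\Omega_J}\dist(\nu,\nu').
\]
Thus $\interior(\Omega_J)=\{\nu:\delta(\nu)>0\}$. For $d>0$, the \emph{$d$-interior} of \cite{LJG} is $d\mbox{-}\interior(\Omega_J)=\{\nu:\delta(\nu)\ge d\}$.

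\section{The Relation of RRC to ERC}\label{rel}
\subsection{The Interior: $\Omega_J^r=\interior(\Omega_J)$}
We state the characterization together with its quantitative form, since one argument gives both.

\begin{theorem}\label{thA}
For every sparseness measure $F$, the matrix $\mb A$ satisfies RRC if and only if $\N(\mb A)\in\interior(\Omega_J)$. In particular,
\[
\Omega_J^r=\interior(\Omega_J).
\]
Moreover, for each $d>0$:
\begin{enumerate}
\item if $\N(\mb A)\in d\mbox{-}\interior(\Omega_J)$, then RRC holds with $C=\frac{2}{d\sigma_{\min}}$;
\item if RRC holds with $C=\frac{2}{d\sigma_{\max}}$, then $\N(\mb A)\in d\mbox{-}\interior(\Omega_J)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{appA}.
\end{IEEEproof}

The corresponding constants in \cite[Theorem 4]{LJG} are $\frac{2(1+d)}{d\sigma_{\min}}$ and $\frac{2(1-d)}{d\sigma_{\max}}$. Since RRC persists when $C$ increases, both implications above are stronger. When $\sigma_{\min}=\sigma_{\max}$ they are exact converses.

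\begin{corollary}[\cite{ACP}]
If $F(x)=x^p$ with $0<p\le1$, then ERC and RRC are equivalent.
\end{corollary}
\begin{IEEEproof}
Here $\D$ is invariant under positive scaling and meets the unit sphere in a compact set. The infimum in Lemma~\ref{lem2} below is therefore attained, so $\delta(\nu)>0$ exactly when $\nu\cap\D=\emptyset$.
\end{IEEEproof}

\subsection{The Boundary: $\overline{\Omega}_J\setminus\interior(\Omega_J)$ is null and nowhere dense}
By Theorem~\ref{thA}, ERC and RRC can disagree only on the boundary $\partial\Omega_J=\overline{\Omega}_J\setminus\interior(\Omega_J)$. For arbitrary $F$ this set may have full measure \cite[Counter-example 2]{LJG}. Monotonicity rules that out.

\begin{theorem}\label{thB}
If the sparseness measure $F$ is non-decreasing, then $\partial\Omega_J$ is null and nowhere dense. In particular, it is of the first category.
\end{theorem}
\begin{IEEEproof}
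The proof is in Appendix~\ref{appB}.
\end{IEEEproof}

The idea is easiest to see for $l=1$. Take a line with no zero coordinate that is a limit of lines meeting $\D_T$. Stretch the coordinates in $T$ by a factor $t>1$, and shrink the others by the same factor. A small perturbation of the line changes each coordinate by a factor close to $1$, which cannot undo the rescaling. Hence all lines near the rescaled one meet $\D_T$, and we have left the boundary. For $l>1$, even a generic subspace contains vectors with zero or tiny entries. Lemma~\ref{lem3} handles these by leaving the $l$ smallest entries unchanged.

\begin{corollary}[{\cite[Corollary 3]{LJG}}]
Let $F$ be non-decreasing, and let $\mb A$ be a random matrix with a Lebesgue density. Then, almost surely, ERC and RRC both hold or both fail.
\end{corollary}
\begin{IEEEproof}
Write $\mb A=(\mb A_1~\mb A_2)$ with $\mb A_2$ square, and let $I=\{1,\dots,l\}$. Almost every $\mb A_2$ is invertible, and then $\phi_I(\N(\mb A))=-\mb A_2^{-1}\mb A_1$ is an invertible linear function of $\mb A_1$. By Theorem~\ref{thB} and Fubini's theorem, the matrices with $\N(\mb A)\in\partial\Omega_J$ have Lebesgue measure zero.
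\end{IEEEproof}

\section{Comparison with Earlier Proofs}\label{comp}
\subsection{The Interior Characterization}
The proof in \cite[Appendices A and B]{LJG} passes through the condition
\begin{equation}\label{pnsp}
J((\mb z+\mb n)_T)<J((\mb z+\mb n)_{T^c})\quad
\text{for all }\mb z\in\nu\setminus\{\mb 0\},\ \|\mb n\|<d\|\mb z\|,\ |T|\le k.
\end{equation}
This measures the perturbation against $\mb z$, whereas RRC concerns the error $\mb z+\mb n$. Converting between the two costs the factors $1\pm d$. We work with the error throughout. Remark~\ref{rem} recovers \eqref{pnsp} for readers who want it, but the proofs do not use it. We keep three devices from \cite{LJG}: splitting a vector along $T$, placing the measurement at a midpoint, and exchanging one direction of a subspace.

The remaining tools also have precedents. Bounding the error through the least gain of $\mb A$ on a cone is standard for convex decoders \cite[Proposition 2.2]{CRPW}. Zarucha and Jung \cite[Section 2]{ZJ} characterize the robustness of residual minimization over general sets by such a gain, and show that it is an open condition. Flinth \cite[Section 2]{Flinth} relates the gain to the angle between a convex cone and the null space. The distance formula \eqref{point} is in Amelunxen and B\"urgisser \cite[Section 3]{AB}, whose work extends \cite{BF}. Both \cite{AB} and \cite{LJG} compute the distance through principal angles, for which we substitute a trace computation.

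\subsection{The Size of the Boundary}
The only earlier proof of Theorem~\ref{thB} that we know is \cite[Appendix E]{LJG}. From it we take the reduction to one support $T$ and to generic subspaces, and the use of monotonicity to enlarge entries on $T$ and reduce them off $T$. That proof then extracts a limiting direction from a sequence of bad vectors and builds a chart around it. It constructs a perturbation at two scales, with cases for the signs and zeros of the limit. It deduces porosity, transfers porosity between charts, and applies the Lebesgue density theorem.

None of these later steps is needed here. Lemma~\ref{lem3} holds for all vectors of a subspace at once, so one bad vector suffices and zero entries require no special treatment. The last step is the familiar fact that a probability space has no uncountable disjoint family of sets of positive measure. Applied to diagonal translates, it gives the folklore proof that a coordinatewise increasing subset of Euclidean space has a null boundary (see \cite{Lavric} for the corresponding statement on monotone functions). Our rescalings play the role of those translations.

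\section{Conclusion}\label{concl}
The relation between exact and robust $F$-minimization rests on two elementary facts. The best robustness constant lies between $2/(\delta\sigma_{\max})$ and $2/(\delta\sigma_{\min})$, where $\delta$ is the distance from the null space to the set where exact recovery fails. For non-decreasing $F$ and a fixed support, a generic null space meets the boundary at most once as its coordinates are rescaled. The proof of the second fact uses neither subadditivity nor the separable form of $J$, so it applies to any null space condition with the same coordinatewise monotonicity.

\appendices
\section{Proof of Theorem \ref{thA}}\label{appA}
Put $\tau:=\inf_{\mb u\in\D}\|\mb A\mb u\|/\|\mb u\|$.

\begin{lemma}\label{lem1}
ERC holds if and only if $\N(\mb A)\cap\D=\emptyset$. RRC holds with constant $C$ if and only if $C\tau\ge2$.
\end{lemma}
\begin{IEEEproof}
Consider the pairs $\bar{\mb x}\ne\hat{\mb x}$ with $\bar{\mb x}$ $k$-sparse and $J(\hat{\mb x})\le J(\bar{\mb x})$. Their differences $\mb u=\bar{\mb x}-\hat{\mb x}$ are exactly the elements of $\D$. Indeed, with $T=\supp\bar{\mb x}$, subadditivity gives
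\[
J(\mb u_{T^c})=J(\hat{\mb x})-J(\hat{\mb x}_T)\le J(\bar{\mb x})-J(\hat{\mb x}_T)\le J(\mb u_T).
\]
Conversely, $\mb u\in\D_T$ with $|T|\le k$ arises from $\bar{\mb x}=\mb u_T$ and $\hat{\mb x}=-\mb u_{T^c}$.

ERC says that no such pair has $\mb A\mb u=\mb 0$, which is the first claim. A noise vector satisfying \eqref{noise} exists if and only if $\|\mb A\mb u\|<2\epsilon$: use the triangle inequality in one direction and $\mb v=-\mb A\mb u/2$ in the other. So RRC says that, for each $\mb u\in\D$, every $\epsilon>\|\mb A\mb u\|/2$ exceeds $\|\mb u\|/C$. This is the inequality $C\tau\ge2$.
\end{IEEEproof}

\begin{lemma}\label{lem2}
For every $\nu\in G_l(\R^n)$ we have $\delta(\nu)=\inf_{\mb u\in\D}\|\mb u-\mb P_\nu\mb u\|/\|\mb u\|$.
\end{lemma}
\begin{IEEEproof}
A subspace lies outside $\Omega_J$ exactly when it contains a vector of $\D$. It thus suffices to show, for every unit vector $\mb u$, that
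\begin{equation}\label{point}
\min_{\nu'\ni\mb u}\dist(\nu,\nu')=r,\qquad\text{where } r:=\|\mb u-\mb P_\nu\mb u\|.
\end{equation}
If $\mb u\in\nu'$, then $r=\|(\mb P_{\nu'}-\mb P_\nu)\mb u\|\le\dist(\nu,\nu')$. For equality, take a unit vector $\mb e\in\nu$ of which $\mb P_\nu\mb u$ is a multiple. Then $\mb u$ is orthogonal to $\nu\cap\mb e^\perp$, so $\nu':=(\nu\cap\mb e^\perp)\oplus\R\mb u$ has dimension $l$ and
\[
\mb P_{\nu'}-\mb P_\nu=\mb u\mb u^\top-\mb e\mb e^\top.
\]
This symmetric matrix has rank at most two and trace zero, and its square has trace $2-2(\mb e^\top\mb u)^2=2r^2$. Its norm is therefore $r$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thA}]
Let $\nu=\N(\mb A)$. For every $\mb u$,
\[
\sigma_{\min}\|\mb u-\mb P_\nu\mb u\|\le\|\mb A\mb u\|\le\sigma_{\max}\|\mb u-\mb P_\nu\mb u\|.
\]
Dividing by $\|\mb u\|$ and taking infima over $\D$, Lemma~\ref{lem2} gives
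\[
\sigma_{\min}\,\delta(\nu)\le\tau\le\sigma_{\max}\,\delta(\nu).
\]
By Lemma~\ref{lem1}, RRC is equivalent to $\tau>0$, hence to $\delta(\nu)>0$. If $\delta(\nu)\ge d$, then $\tau\ge d\sigma_{\min}$, which gives 1). If RRC holds with $C=2/(d\sigma_{\max})$, then $\tau\ge d\sigma_{\max}$, so $\delta(\nu)\ge d$, which gives 2).
\end{IEEEproof}

\begin{remark}\label{rem}
For $0<d\le1$, condition \eqref{pnsp} is equivalent to $\delta(\nu)\ge d$. Indeed, \eqref{pnsp} says that $\|\mb u-\mb z\|/\|\mb z\|\ge d$ for all $\mb u\in\D$ and $\mb z\in\nu\setminus\{\mb 0\}$. Write $\mb z=\mb e/s$ with $\mb e\in\nu$ a unit vector and $s\ne0$. The ratio becomes $\|s\mb u-\mb e\|$, whose infimum over $s$ is $(1-(\mb e^\top\mb u)^2/\|\mb u\|^2)^{1/2}$. The minimum of this over $\mb e$ is $\|\mb u-\mb P_\nu\mb u\|/\|\mb u\|$, and Lemma~\ref{lem2} applies. For $d>1$ both conditions fail.
\end{remark}

\section{Proof of Theorem \ref{thB}}\label{appB}
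\begin{lemma}\label{lem3}
Let $\nu_0\in S$ and $\eta>0$. There is an open neighborhood $W$ of $\nu_0$ such that, for all $\nu,\nu'\in W$ and $\mb z\in\nu$, some $\mb z'\in\nu'$ satisfies
\[
|z_i'-z_i|\le\eta|z_i|\qquad(i=1,\dots,n).
\]
\end{lemma}
\begin{IEEEproof}
Choose $W\subseteq S$ so small that every entry of each of the finitely many charts $\phi_I$ varies by at most $\eta/l$ on $W$. Given $\mb z\in\nu$, let $I$ index its $l$ entries of smallest absolute value, with ties broken arbitrarily. Let $\mb z'$ be the vector of $\nu'$ that agrees with $\mb z$ on $I$. For $i\notin I$, \eqref{chart} gives
\[
|z_i'-z_i|\le\frac{\eta}{l}\sum_{j\in I}|z_j|\le\eta|z_i|,
\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thB}]
The set $\Omega_J$ is the intersection of the finitely many sets $\Omega_T:=\{\nu:\nu\cap\D_T=\emptyset\}$ with $|T|\le k$, so $\partial\Omega_J\subseteq\bigcup_T\partial\Omega_T$. Since $S^c$ is null, for the measure statement it suffices to fix $T$ and show that the Borel set $E:=S\cap\partial\Omega_T$ is null.

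For $t>0$, let $\mb\Lambda_t$ be the diagonal matrix with entries $t$ on $T$ and $1/t$ off $T$. We claim that
\begin{equation}\label{disjoint}
E\cap\mb\Lambda_tE=\emptyset\qquad\text{for all }t>1.
\end{equation}
Let $\nu_0\in E$, and take $W$ from Lemma~\ref{lem3} with $\eta=1-1/t$; note that $1+\eta\le t$. As $\nu_0\in\partial\Omega_T$, some $\nu\in W$ contains a vector $\mb z\in\D_T$. By the lemma, \emph{every} $\nu'\in W$ contains a vector $\mb z'$ with
\[
|z_i|/t\le|z_i'|\le t|z_i|\qquad(i=1,\dots,n).
\]
Then $\mb w:=\mb\Lambda_t\mb z'$ is nonzero, with $|w_i|\ge|z_i|$ on $T$ and $|w_i|\le|z_i|$ off $T$. Since $F$ is non-decreasing,
\[
J(\mb w_T)\ge J(\mb z_T)\ge J(\mb z_{T^c})\ge J(\mb w_{T^c}),
\]
so $\mb\Lambda_t\nu'\notin\Omega_T$. Thus $\mb\Lambda_tW$ is a neighborhood of $\mb\Lambda_t\nu_0$ that misses $\Omega_T$. Hence $\mb\Lambda_t\nu_0\notin E$, which proves \eqref{disjoint}.

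Since $\mb\Lambda_s\mb\Lambda_t=\mb\Lambda_{st}$, it follows from \eqref{disjoint} that the Borel sets $\mb\Lambda_tE$, $t>0$, are pairwise disjoint. Only countably many of them can have positive measure under the probability measure $\mu$. So some $\mb\Lambda_tE$ is null, and then so is its image $E$ under $\mb\Lambda_{1/t}$.

Therefore $\partial\Omega_J$ is null. Being closed and null, it is nowhere dense.
\end{IEEEproof}

\begin{thebibliography}{9}
\bibitem{GN}
R.~Gribonval and M.~Nielsen, ``Highly sparse representations from dictionaries are unique and independent of the sparseness measure,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~22, no.~3, pp.~335--355, 2007.

\bibitem{ACP}
A.~Aldroubi, X.~Chen, and A.~Powell, ``Stability and robustness of $\ell_q$ minimization using null space property,'' in \emph{Proc. SampTA}, 2011.

\bibitem{LJG}
J.~Liu, J.~Jin, and Y.~Gu, ``Robustness of sparse recovery via $F$-minimization: A topological viewpoint,'' arXiv:1301.0093.

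\bibitem{CRPW}
V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky, ``The convex geometry of linear inverse problems,'' \emph{Found. Comput. Math.}, vol.~12, no.~6, pp.~805--849, 2012.

\bibitem{ZJ}
H.~B. Zarucha and P.~Jung, ``Non-negative sparse recovery at minimal sampling rate,'' arXiv:2409.00503, 2024.

\bibitem{Flinth}
A.~Flinth, ``A geometrical stability condition for compressed sensing,'' \emph{Linear Algebra Appl.}, 2016; arXiv:1510.08241.

\bibitem{AB}
D.~Amelunxen and P.~B\"urgisser, ``A coordinate-free condition number for convex programming,'' \emph{SIAM J. Optim.}, vol.~22, 2012; arXiv:1105.4049.

\bibitem{BF}
A.~Belloni and R.~M. Freund, ``A geometric analysis of Renegar's condition number, and its interplay with conic curvature,'' \emph{Math. Program.}, vol.~119, pp.~95--107, 2009.

\bibitem{Lavric}
B.~Lavri\v{c}, ``Continuity of monotone functions,'' \emph{Arch. Math. (Brno)}, vol.~29, pp.~1--4, 1993.
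\end{thebibliography}

\end{document}
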